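\documentclass[12pt,a4paper]{amsart}

\title{The Table of Marks of a Direct Product via the Modular Law.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sub}[1]{\mathcal{S}_{#1}}
\newcommand{\Mor}[1]{\mathcal{M}_{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CIM}{\mathbf{A}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Masterson and Pfeiffer which writes
the table of marks of a direct product of two finite groups as a diagonal
matrix times three class incidence matrices. The factorization is deduced from
a single application of Dedekind's modular law, without Goursat's Lemma or a
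theory of sections. We also recover the block diagonal form of each factor,
and the entries of the diagonal matrix.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The table of marks $M(G)$ of a finite group $G$ goes back to
Burnside~\cite{Burnside}. It lists the number of fixed points of each subgroup
of $G$ on each transitive $G$-set, and up to a scaling of its rows it counts
inclusions between conjugates of subgroups. For a direct product
$G = G_1 \times G_2$, most subgroups are in general not of the form
$B_1 \times B_2$, and so $M(G)$ is not easily read off from the two factors.

Goursat~\cite{Goursat} classified the subgroups of $G_1 \times G_2$ by
isomorphisms between subquotients of $G_1$ and $G_2$. Maximal subgroups were
described in these terms by Th\'evenaz~\cite{Thevenaz}, and containment of
subgroups by Brewster and Lewis~\cite{BrewsterLewis}. Building on the
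thesis~\cite{Masterson}, Masterson and Pfeiffer~\cite{MP} introduced three
partial orders $\leq_P$, $\leq_{P/K}$ and $\leq_K$ on the subgroups of
$G_1 \times G_2$ and proved that
\begin{equation}\label{eq:main}
  M(G_1 \times G_2) = D \cdot \CIM(\leq_K) \cdot \CIM(\leq_{P/K}) \cdot \CIM(\leq_P),
\end{equation}
where $D$ is diagonal and the other three factors are block diagonal class
incidence matrices. The substance of~\eqref{eq:main} is that every inclusion
$H \leq L$ has a unique refinement
\[
  H \leq_P X \leq_{P/K} Y \leq_K L.
\]
Their proof, the only one we know of, first establishes such a refinement for
the sections of a single group. It then translates $H \leq L$ into a
commutative square of Goursat isomorphisms and canonical homomorphisms, and
obtains $X$ and $Y$ as the graphs of the isomorphisms induced on coimages and
images.

The purpose of this article is to show that none of this translation is
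needed. Let $p(H)$ be the smallest subgroup of the form $B_1 \times B_2$ that
contains $H$, and let $k(L)$ be the largest one contained in $L$. Then
\[
  X = L \cap p(H) \qquad\text{and}\qquad Y = H\,k(L).
\]
The modular law gives $X \leq Y$ in one line, and this one inclusion yields
both the existence and the uniqueness of the refinement. The whole proof
of~\eqref{eq:main} consists of Lemma~\ref{la:modular},
Theorem~\ref{thm:chain} and the one-line computation in
Theorem~\ref{thm:tom}. The formula for $Y$ also leads to the blocks of the
middle factor. Here a bijection replaces the automizers, the double coset
classification of subgroups and the coset count used in~\cite{MP}.

The results on the table of marks, the three partial orders, the reduction to
a unique refinement and the use of pairs of morphisms are all due to Masterson
and Pfeiffer. What we contribute is the shorter argument, which assumes no
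result from~\cite{MP}. Unique factorizations into three parts have also been
studied in general categories, by Pultr and Tholen~\cite{PultrTholen}; we make
no use of that theory.

The paper has four further sections. Section~\ref{sec:preliminaries} fixes
notation for class incidence matrices. In Section~\ref{sec:subgroups} we prove
the unique refinement of inclusions. Section~\ref{sec:morphisms} describes the
order $\leq_{P/K}$ in terms of $G_1$ and $G_2$; it is not needed
for~\eqref{eq:main}. In Section~\ref{sec:tableofmarks} we
prove~\eqref{eq:main} and describe its four factors. Statement numbers
in~\cite{MP} refer to the arXiv version.


\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation.}
All groups are finite. Homomorphisms are written as exponents and composed
from left to right. We write $\Sub{G}$ for the set of subgroups of $G$, on
which $G$ acts by conjugation, and $[x]$ for the orbit of a point $x$ of a
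$G$-set. Dedekind's modular law states that
\[
  L \cap HN = H(L \cap N)
\]
for subgroups $H, L, N$ of $G$ with $H \leq L$.

\subsection{Class Incidence Matrices.}
Let $(\Omega, \preceq)$ be a \emph{$G$-poset}, i.e., a finite poset on which
$G$ acts by order preserving maps. Its \emph{class incidence matrix}
$\CIM(\preceq)$ has rows and columns indexed by $\Omega/G$, and its
$([x],[y])$-entry is $\#\{x' \in [x] : y \preceq x'\}$. This number does not
depend on the representative $y$. We identify each orbit with the
corresponding unit column vector. The definition then reads
\begin{equation}\label{eq:cim}
  \CIM(\preceq)\,[y] = \sum_{x \in \Omega,\; y \preceq x} [x]
  \qquad\text{for all } y \in \Omega,
\end{equation}
where the sum runs over elements rather than orbits
(cf.~\cite[Lemma~2.7]{MP}).

\begin{lem}\label{la:blocks}
Let $f \colon \Omega \to \Lambda$ be a map of $G$-sets with $f(x) = f(y)$
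whenever $y \preceq x$. Then $\CIM(\preceq)$ is the direct sum, over orbit
representatives $\lambda$ of $\Lambda$, of the class incidence matrices of the
$G_\lambda$-posets $f^{-1}(\lambda)$.
\end{lem}

\begin{proof}
Each $G$-orbit on $\Omega$ meets exactly one of these fibres, and it does so
in a single orbit of the stabilizer $G_\lambda$. If $y$ lies in
$f^{-1}(\lambda)$, then so does every $x$ in the sum~\eqref{eq:cim}.
\end{proof}

\subsection{The Table of Marks.}
For $H, L \leq G$, the $([L],[H])$-entry of the \emph{table of marks} $M(G)$
is the number of cosets $Lg$ fixed by $H$. The coset $Lg$ is fixed if and only
if $H \leq L^g$, and each conjugate of $L$ arises from $|N_G(L) : L|$ cosets.
Hence
\begin{equation}\label{eq:marks}
  M(G) = D \cdot \CIM(\leq),
\end{equation}
where $D$ is the diagonal matrix of the indices $|N_G(L) : L|$ and $\leq$ is
inclusion on $\Sub{G}$.


\section{Subgroups of a Direct Product}
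\label{sec:subgroups}

For the rest of the paper, $G = G_1 \times G_2$.

\subsection{Top and Bottom Groups.}
For $L \leq G$, let $p_i(L)$ be the projection of $L$ to $G_i$, and let
$k_1(L) = \{a : (a,1) \in L\}$ and $k_2(L) = \{b : (1,b) \in L\}$, as
in~\cite{Bouc}. We call
\[
  p(L) = p_1(L) \times p_2(L) \qquad\text{and}\qquad k(L) = k_1(L) \times k_2(L)
\]
the \emph{top group} and the \emph{bottom group} of $L$. Clearly
$k(L) \leq L \leq p(L)$ and $k(L) \unlhd p(L)$. The maps $p$ and $k$ preserve
inclusion, commute with conjugation and fix every subgroup of the form
$B_1 \times B_2$. Moreover, $k(A \cap B) = k(A) \cap k(B)$ for $A, B \leq G$,
and $p(AB) = p(A)\,p(B)$ if $AB$ is a subgroup.

\begin{lem}\label{la:modular}
Let $H \leq L \leq G$. Then
\[
  L \cap p(H) \leq H\,k(L).
\]
In particular, if $H$ and $L$ have the same top and bottom groups, then
$H = L$.
\end{lem}

\begin{proof}
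Let $N = 1 \times G_2$. Then $p(H) \leq p_1(H) \times G_2 = HN$, and so
\[
  L \cap p(H) \leq L \cap HN = H(L \cap N) \leq H\,k(L).
\]
If $p(H) = p(L)$ and $k(H) = k(L)$, the left hand side is $L$ and the right
hand side is $H$.
\end{proof}

\subsection{Comparing Subgroups.}
An inclusion $H \leq L$ induces canonical homomorphisms
\[
  \phi_i \colon p_i(H)/k_i(H) \to p_i(L)/k_i(L), \qquad i = 1,2.
\]

\begin{defn}[{\cite[Definition~5.5]{MP}}]\label{def:orders}
For $H \leq L \leq G$, write
\begin{enumerate}
\item[(i)] $H \leq_P L$ if $p(H) = p(L)$;
\item[(ii)] $H \leq_K L$ if $k(H) = k(L)$;
\item[(iii)] $H \leq_{P/K} L$ if $\phi_1$ and $\phi_2$ are injective and
  surjective, that is, if
  \[
    k(H) = p(H) \cap k(L) \qquad\text{and}\qquad p(L) = p(H)\,k(L).
  \]
\end{enumerate}
\end{defn}

Each of these relations makes $\Sub{G}$ a $G$-poset.

\begin{thm}\label{thm:chain}
Let $H \leq L \leq G$. Then $X = L \cap p(H)$ and $Y = H\,k(L)$ are the unique
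subgroups of $G$ with
\[
  H \leq_P X \leq_{P/K} Y \leq_K L.
\]
\end{thm}

\begin{proof}
Set $P = p(H)$ and $K = k(L)$. By Definition~\ref{def:orders}, a chain
$H \leq X' \leq Y' \leq L$ is of the required kind if and only if
\begin{equation}\label{eq:data}
  p(X') = P, \qquad k(X') = P \cap K, \qquad p(Y') = PK, \qquad k(Y') = K.
\end{equation}
By Lemma~\ref{la:modular}, $H \leq X \leq Y \leq L$ is a chain. It satisfies
the two outer equations because $H \leq X \leq P$ and $K \leq Y \leq L$. It
satisfies the two inner ones because $k(L \cap P) = K \cap P$ and
$p(HK) = PK$.

Any chain that satisfies~\eqref{eq:data} has $X' \leq L \cap P = X$ and
$Y' \geq HK = Y$. In each of these two inclusions the top and bottom groups
agree, so $X' = X$ and $Y' = Y$ by Lemma~\ref{la:modular}.
\end{proof}

\begin{ex}
Let $G_1 = G_2 = S_4$ and let $T \leq S_4$ have order $3$. Let
$H = \{(t,t) : t \in T\}$, and let $L$ consist of the pairs of permutations of
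equal sign. Then $X = T \times T$ and $Y = A_4 \times A_4$, and all three
steps of the chain are proper.
\end{ex}


\section{Morphisms}
\label{sec:morphisms}

Fix a finite group $U$. We say that $L \leq G$ has \emph{type} $U$ if
$p_1(L)/k_1(L) \cong U$, and write $\Sub{G}(U)$ for the set of these
subgroups.

\subsection{Pairs of Morphisms.}
A \emph{$U$-morphism} of $G_i$ is an epimorphism $\theta \colon P \to U$ with
$P \leq G_i$. This is the same thing as an isomorphism
$\bar\theta \colon P/\ker\theta \to U$, the form used in~\cite{MP}. The set
$\Mor{G_i}(U)$ of all $U$-morphisms is ordered by inclusion of graphs, so
$\theta \leq \theta'$ means that $\theta'$ extends $\theta$. It is a
$G_i$-poset, where $\theta^g$ maps $a^g$ to $a^\theta$ for $a \in P$. We
denote its class incidence matrix by $\CIM_U^{G_i}$.

The group $\Aut(U)$ acts freely on $\Mor{G_i}(U)$ by composition, and this
action commutes with that of $G_i$. For $b \in P$, the composite of $\theta$
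with conjugation by $b^\theta$ is $\theta^{b^{-1}}$. Hence the action of
$\Aut(U)$ on $\Mor{G_i}(U)/G_i$ factors through $\Out(U)$.

Let $\mathcal{M} = \Mor{G_1}(U) \times \Mor{G_2}(U)$, with componentwise order
and $G$-action and with $\Aut(U)$ acting diagonally. For a pair
$\theta = (\theta_1, \theta_2) \in \mathcal{M}$ with
$\theta_i \colon P_i \to U$, set
\[
  \Pi(\theta) = \{(a,b) \in P_1 \times P_2 : a^{\theta_1} = b^{\theta_2}\}.
\]
This subgroup has top group $P_1 \times P_2$ and bottom group
$\ker\theta_1 \times \ker\theta_2$. The map $\Pi$ is order preserving,
$G$-equivariant and constant on $\Aut(U)$-orbits. The next lemma is Goursat's,
and we include its proof.

\begin{lem}[Goursat~\cite{Goursat}]\label{la:goursat}
$\Pi$ maps $\mathcal{M}$ onto $\Sub{G}(U)$, and its fibres are the
$\Aut(U)$-orbits.
\end{lem}

\begin{proof}
Let $L \in \Sub{G}(U)$. The epimorphisms $\theta_1 \colon p_1(L) \to U$ with
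kernel $k_1(L)$ form one $\Aut(U)$-orbit. It suffices to show that each of
them has exactly one partner $\theta_2$ with $\Pi(\theta_1,\theta_2) = L$. The
only candidate is given by $b^{\theta_2} = a^{\theta_1}$ for $(a,b) \in L$. As
$b$ determines $a$ modulo $k_1(L)$, this defines an epimorphism
$p_2(L) \to U$. Its kernel is $k_2(L)$, since for $(a,b) \in L$ we have
$(a,1) \in L$ if and only if $(1,b) \in L$. Thus
$L \leq \Pi(\theta_1,\theta_2)$, and equality holds by Lemma~\ref{la:modular}.
\end{proof}

\subsection{Comparing Morphisms.}
The map $\Pi$ turns extension of pairs into the order $\leq_{P/K}$.

\begin{prop}\label{pro:lift}
Let $\theta \in \mathcal{M}$ and $H = \Pi(\theta)$. Then $\Pi$ restricts to a
bijection from $\{\theta' \in \mathcal{M} : \theta \leq \theta'\}$ to
$\{L \leq G : H \leq_{P/K} L\}$.
\end{prop}

\begin{proof}
If $\theta \leq \theta'$ and $L = \Pi(\theta')$, then $H \leq L$ and
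$\bar\theta_i = \phi_i\,\bar\theta'_i$ for $i = 1,2$. So the $\phi_i$ are
isomorphisms, and $L$ determines $\theta'$.

Conversely, let $H \leq_{P/K} L$. Then
$\bar\theta'_i = \phi_i^{-1}\,\bar\theta_i$ defines a pair
$\theta' \geq \theta$. The subgroup $L' = \Pi(\theta')$ has $k(L') = k(L)$,
and $H \leq_{P/K} L'$ by the first paragraph. Theorem~\ref{thm:chain}, applied
to the chain $H \leq_P H \leq_{P/K} L \leq_K L$ and to the same chain for
$L'$, gives $L = H\,k(L) = H\,k(L') = L'$.
\end{proof}


\section{Table of Marks}
\label{sec:tableofmarks}

The factorization of $M(G)$ now follows from Theorem~\ref{thm:chain} alone.

\begin{thm}[{\cite[Theorem~6.1]{MP}}]\label{thm:tom}
For all finite groups $G_1$ and $G_2$, the table of marks of
$G = G_1 \times G_2$ is
\[
  M(G) = D \cdot \CIM(\leq_K) \cdot \CIM(\leq_{P/K}) \cdot \CIM(\leq_P),
\]
where $D$ is the diagonal matrix with entries $|N_G(L) : L|$, for
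$[L] \in \Sub{G}/G$.
\end{thm}

\begin{proof}
For $H \leq G$, formula~\eqref{eq:cim} and Theorem~\ref{thm:chain} give
\[
  \CIM(\leq_K)\,\CIM(\leq_{P/K})\,\CIM(\leq_P)\,[H]
  = \sum_{H \leq_P X \leq_{P/K} Y \leq_K L} [L]
  = \sum_{H \leq L} [L]
  = \CIM(\leq)\,[H].
\]
Now use~\eqref{eq:marks}.
\end{proof}

It remains to describe the individual factors.

\subsection{The Outer Factors.}
For $B_i \leq G_i$, $i = 1,2$, the group $N_{G_1}(B_1) \times N_{G_2}(B_2)$
acts on the subgroups of $G$ with bottom group $B_1 \times B_2$, and on those
with top group $B_1 \times B_2$. Order both sets by inclusion, and denote
their class incidence matrices by $\CIM^k_{B_1,B_2}$ and $\CIM^p_{B_1,B_2}$,
respectively.

\begin{thm}[{\cite[Theorems~6.2 and~6.8]{MP}}]\label{thm:outer}
With $[B_i]$ running over $\Sub{G_i}/G_i$, $i = 1,2$, we have
\[
  \CIM(\leq_K) = \bigoplus_{[B_1],[B_2]} \CIM^k_{B_1,B_2}
  \qquad\text{and}\qquad
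  \CIM(\leq_P) = \bigoplus_{[B_1],[B_2]} \CIM^p_{B_1,B_2}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{la:blocks} to the maps $(k_1,k_2)$ and $(p_1,p_2)$ from
$\Sub{G}$ to $\Sub{G_1} \times \Sub{G_2}$.
\end{proof}

\subsection{The Middle Factor.}
For a given $U$, the Kronecker product $\CIM_U^{G_1} \otimes \CIM_U^{G_2}$ is
indexed by the $\Out(U)$-set
$\mathcal{M}/G = \Mor{G_1}(U)/G_1 \times \Mor{G_2}(U)/G_2$. Let $R$ be the
matrix that sends each element of this set to its $\Out(U)$-orbit, and let $C$
send each orbit to a chosen representative. Then $RC = I$. As
in~\cite[Definition~6.4]{MP}, set
\[
  \CIM_U^{G_1} \otimes_{\Out(U)} \CIM_U^{G_2}
  = R \cdot (\CIM_U^{G_1} \otimes \CIM_U^{G_2}) \cdot C.
\]

\begin{thm}[{\cite[Theorem~6.5]{MP}}]\label{thm:middle}
With $U$ running over the isomorphism types of common subquotients of $G_1$
and $G_2$, and for any choice of representatives,
\[
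  \CIM(\leq_{P/K}) = \bigoplus_U \CIM_U^{G_1} \otimes_{\Out(U)} \CIM_U^{G_2}.
\]
\end{thm}

\begin{proof}
Conjugation and the relation $\leq_{P/K}$ preserve types, so
$\CIM(\leq_{P/K})$ has one block $\mathbf{B}$ for each nonempty set
$\Sub{G}(U)$. By Lemma~\ref{la:goursat}, this set is nonempty exactly when $U$
is a subquotient of both $G_1$ and $G_2$, and $\Pi$ identifies the
$\Out(U)$-orbits on $\mathcal{M}/G$ with $\Sub{G}(U)/G$. Thus
$R\,[\theta] = [\Pi(\theta)]$ for $\theta \in \mathcal{M}$. By~\eqref{eq:cim}
and Proposition~\ref{pro:lift},
\[
  R\,(\CIM_U^{G_1} \otimes \CIM_U^{G_2})\,[\theta]
  = \sum_{\theta \leq \theta'} [\Pi(\theta')]
  = \sum_{\Pi(\theta) \leq_{P/K} L} [L]
  = \mathbf{B}\,R\,[\theta].
\]
Hence $R\,(\CIM_U^{G_1} \otimes \CIM_U^{G_2}) = \mathbf{B}\,R$. Multiply by
$C$ on the right.
\end{proof}

\subsection{The Diagonal Factor.}
For a $U$-morphism $\theta_i \colon P_i \to U$ of $G_i$ with kernel $K_i$, let
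$C_i$ be the stabilizer of $\theta_i$ in $G_i$. Thus $C_i/K_i$ is the
centralizer of $P_i/K_i$ in $N_{G_i}(K_i)/K_i$. Let $O_i$ be the stabilizer of
the class $[\theta_i]$ in $\Out(U)$.

\begin{prop}[{\cite[Corollary~5.12]{MP}}]\label{pro:diagonal}
If $\theta = (\theta_1,\theta_2) \in \mathcal{M}$ and $L = \Pi(\theta)$, then
\[
  |N_G(L) : L| = |C_1 : K_1|\,|C_2 : K_2|\,|O_1 \cap O_2|\,|Z(U)|^{-1}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{la:goursat}, an element $g \in G$ normalizes $L$ if and only if
$\theta^g = \theta\alpha$ for some, necessarily unique, $\alpha \in \Aut(U)$.
The $\alpha$ that occur are those with image in $O_1 \cap O_2$, and each
occurs for one coset of $C_1 \times C_2$. So
$|N_G(L)| = |C_1|\,|C_2|\,|O_1 \cap O_2|\,|U : Z(U)|$. Divide by
$|L| = |K_1|\,|K_2|\,|U|$.
\end{proof}

\begin{ex}
Let $G_1 = G_2$ have order $2$, and list the subgroups of $G$ as $1$,
$1 \times G_2$, $G_1 \times 1$, $G$ and the diagonal $\Delta$. The first four
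have trivial type, and $\leq_{P/K}$ is inclusion among them. The only other
proper relations are $1 \leq_K \Delta$ and $\Delta \leq_P G$. With
$D = \diag(4,2,2,1,2)$, Theorem~\ref{thm:tom} reads
\[
\left(\begin{smallmatrix}
4&\cdot&\cdot&\cdot&\cdot\\
2&2&\cdot&\cdot&\cdot\\
2&\cdot&2&\cdot&\cdot\\
1&1&1&1&1\\
2&\cdot&\cdot&\cdot&2
\end{smallmatrix}\right)
= D \cdot
\left(\begin{smallmatrix}
1&\cdot&\cdot&\cdot&\cdot\\
\cdot&1&\cdot&\cdot&\cdot\\
\cdot&\cdot&1&\cdot&\cdot\\
\cdot&\cdot&\cdot&1&\cdot\\
1&\cdot&\cdot&\cdot&1
\end{smallmatrix}\right)
\cdot
\left(\begin{smallmatrix}
1&\cdot&\cdot&\cdot&\cdot\\
1&1&\cdot&\cdot&\cdot\\
1&\cdot&1&\cdot&\cdot\\
1&1&1&1&\cdot\\
\cdot&\cdot&\cdot&\cdot&1
\end{smallmatrix}\right)
\cdot
\left(\begin{smallmatrix}
1&\cdot&\cdot&\cdot&\cdot\\
\cdot&1&\cdot&\cdot&\cdot\\
\cdot&\cdot&1&\cdot&\cdot\\
\cdot&\cdot&\cdot&1&1\\
\cdot&\cdot&\cdot&\cdot&1
\end{smallmatrix}\right).
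\]
The $4 \times 4$ block of $\CIM(\leq_{P/K})$ is the Kronecker square of
$\left(\begin{smallmatrix}1&\cdot\\1&1\end{smallmatrix}\right)$, in agreement
with Theorem~\ref{thm:middle}.
\end{ex}


\end{document}
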